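\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\tX}{\widetilde X}

\begin{document}

\title{Quadratic points of a perturbed hyperboloid\\ by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ovsienko and Tabachnikov proved that, to first order, the quadratic points of a perturbed hyperboloid in $\RP^3$ are the solutions of the system $f_{uuu}+f_u=f_{vvv}+f_v=0$, where the function $f$ on the torus defines the perturbation. We give a short proof that needs no affine chart and no computation of Taylor coefficients. Quadrics interpolate every derivative of $f$ of order at most 3 except two, and these two give the equations. The same idea applies beyond the first order, and yields an embedded hyperbolic torus in $\RP^3$ without quadratic points.
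\end{abstract}

\section{Introduction}

The four-vertex theorem, which dates from 1909, can be read as a statement about interpolation. At a given point, a function $g$ on the circle agrees up to order 2 with exactly one linear combination of $1$, $\cos t$ and $\sin t$. The agreement extends to order 3 precisely where $g'''+g'=0$. If $g$ is the support function of an oval, these points are its vertices.

For surfaces in $\RP^3$, circles are replaced by quadrics. A point of a surface is \textit{quadratic} if a quadric, smooth at this point, has contact of order 3 with the surface there. For the geometry of such points see \cite{Pa,Ur,CG,KU}. On the hyperboloid
$$
\cH:\quad x_0x_3-x_1x_2=0
$$
every point is quadratic, so one is led to ask:
\begin{itemize}
\item \textit{Which points stay quadratic when $\cH$ is perturbed?}
\end{itemize}

The answer is the main result of Ovsienko and Tabachnikov \cite[Theorem~2]{OT}. A perturbation is described by a doubly periodic function $f(u,v)$, and the points that survive to first order are the solutions of
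\begin{equation}\label{Syst}
\left\{
\begin{array}{rcl}
f_{uuu}+f_u&=&0,\\[4pt]
f_{vvv}+f_v&=&0.
\end{array}
\right.
\end{equation}
Their proof, the only one we know, passes to an affine chart and expands the three coordinates of the perturbed surface. It then extracts two cubic Taylor coefficients and returns to the variables $(u,v)$ by the third-order chain rule. The operator $\partial^3+\partial$ emerges only at the last step.

We replace all these calculations by the interpolation argument of the first paragraph, applied in each variable. The complete proof consists of Lemma~\ref{Interp}, Fact~\ref{Two} and three lines that combine them. It quotes no other result.

The ingredients have precedents. Fact~\ref{Two}, which we prove afresh, appears in \cite[(3.5) and Lemma~3.2]{OT}, with an error term that turns out to be zero. It is used there to find the perturbations that remain quadrics, and the authors point out that their theorem is a pointwise analog of that result. Osculating trigonometric polynomials in one variable are classical, see, e.g., \cite[Section~3]{TT}, and so is interpolation by tensor products. Our contribution is to observe that these ingredients already prove the theorem.

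The last section is a supplement, not needed for that proof. It treats the actual quadratic points of the perturbed surface. The ``hyperbolic Carath\'eodory conjecture'' of \cite{OT} predicts at least 8 of them on any closed hyperbolic surface in $\RP^3$. Freitas and Garcia \cite{FG} refuted the analogous statement in $S^3$ by deforming the Clifford torus,\footnote{For \cite{FG} we rely on the accounts in \cite{CG,Ur}. The idea of seeking a counterexample among small deformations of a quadric should be credited to that paper.} while Uribe-Vargas \cite{Ur} lists the projective conjecture as still open. Example~\ref{None} shows that it fails too.

\section{Local analysis: osculating first harmonics}

Let $\T^2=(\R/2\pi\Z)^2$, with coordinates $(u,v)$, and fix a point $m\in\T^2$. We write $O(k)$ for a smooth function whose derivatives of order less than $k$ vanish at $m$.

The \textit{first harmonics} form the 9-dimensional space $\cF$ spanned by the products $\phi(u)\psi(v)$, where $\phi,\psi\in\{1,\cos,\sin\}$. This space is invariant under translations and is annihilated by both operators
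$$
D_u=\partial_u^3+\partial_u,\qquad D_v=\partial_v^3+\partial_v .
$$

\begin{lemma}\label{Interp}
Let $f$ be a smooth function on $\T^2$. There exists $h\in\cF$ with $f-h=O(4)$ if and only if $D_uf(m)=D_vf(m)=0$.
\end{lemma}

\begin{proof}
If $f-h=O(4)$, then $D_uf=D_u(f-h)$ and $D_vf=D_v(f-h)$ vanish at $m$.

For the converse, translate $m$ to the origin. The functions $e_0=1$, $e_1=\sin$, $e_2=1-\cos$ satisfy $e_i^{(k)}(0)=\delta_{ik}$ for $0\le i,k\le2$. Using the basis $e_i(u)e_j(v)$ of $\cF$, we therefore find a unique $h\in\cF$ such that $g=f-h$ satisfies
\begin{equation}\label{Nine}
\partial_u^i\partial_v^j\,g(m)=0,\qquad 0\le i,j\le 2 .
\end{equation}
The only derivatives of order at most 3 missing from this list are $g_{uuu}$ and $g_{vvv}$. Since $g_u(m)=g_v(m)=0$, their values are
\begin{equation}\label{Rest}
g_{uuu}(m)=D_ug(m)=D_uf(m),\qquad g_{vvv}(m)=D_vg(m)=D_vf(m).
\end{equation}
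If both vanish, then $g=O(4)$.
\end{proof}

\section{The perturbed hyperboloid:\\ proof of the linearization theorem}

View a vector of $\R^4$ as a matrix $\left(\begin{smallmatrix}x_0&x_1\\x_2&x_3\end{smallmatrix}\right)$, so that $\cH$ is the zero set of the quadratic form $Q=\det$. As in \cite{OT}, parametrize $\cH$ by
$$
X(u,v)=\begin{pmatrix}\cos\frac u2\\[3pt] \sin\frac u2\end{pmatrix}
\begin{pmatrix}\cos\frac v2&\sin\frac v2\end{pmatrix},
$$
and, given a smooth function $f$ on $\T^2$, let $M_\eps\subset\RP^3$ be the surface
\begin{equation}\label{Pert}
\tX=X+\eps f\,X_{uv}.
\end{equation}
A shift of $u$ or $v$ by $2\pi$ changes only the sign of $\tX$. Hence $P(\tX)$ is a function on $\T^2$ for every quadratic form $P$.

The point $m$ of $M_\eps$ is quadratic when $S(\tX)=O(4)$ for some quadratic form $S$ whose differential at $\tX(m)$ is non-zero. Imposing this equation modulo $\eps^2$ on a deformation of $Q$ gives the notion studied in \cite{OT}.

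\begin{definition}\label{Def}
The point $m$ \textit{remains quadratic to first order} if there is a quadratic form $P$ such that
$$
(Q-\eps P)(\tX)=\eps\,O(4)+O(\eps^2).
$$
\end{definition}

\noindent
(In \cite{OT} the point is moved to $(0,0)$, and this equation is written in the chart $x_0\ne0$, that is, divided by the non-vanishing factor $\widetilde x_0^{\,2}$.)

\begin{fact}\label{Two}
(i) One has $Q(\tX)=\eps f/4$.

(ii) As $P$ runs over all quadratic forms, $P(X)$ runs over $\cF$.
\end{fact}

\begin{proof}
(i) Let $\rho(t)$ be the matrix of the rotation through $t/2$. The derivative of its first column is half its second column, so
$$
\tX=\rho(u)\begin{pmatrix}1&0\\0&\eps f/4\end{pmatrix}\rho(v)^{T}.
$$
Take the determinant.

(ii) The products of two entries of $X$ are exactly the functions $\phi(u)\psi(v)$ with $\phi(t),\psi(t)\in\{\cos^2\frac t2,\ \cos\frac t2\sin\frac t2,\ \sin^2\frac t2\}$. This triple has the same span as $1,\cos t,\sin t$.
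\end{proof}

\begin{theorem}[Ovsienko--Tabachnikov]\label{Main}
For any smooth $f$, a point $m$ remains quadratic to first order under the perturbation \eqref{Pert} if and only if system \eqref{Syst} holds at $m$.
\end{theorem}

\begin{proof}
By Fact~\ref{Two}(i),
$$
(Q-\eps P)(\tX)=\tfrac{\eps}{4}\bigl(f-4P(X)\bigr)+O(\eps^2).
$$
By Fact~\ref{Two}(ii), the point $m$ thus remains quadratic to first order if and only if $f-h=O(4)$ for some $h\in\cF$. By Lemma~\ref{Interp}, this is equivalent to \eqref{Syst} at $m$.
\end{proof}

\section{Beyond the first order:\\ a torus without quadratic points}

Theorem~\ref{Main} concerns equations modulo $\eps^2$. To count points on the surface $M_\eps$ itself one needs a uniform statement, and the same interpolation provides it.

\begin{theorem}\label{Exact}
Given $f$, there exist $\eps_0>0$ and a smooth map $\Phi:(-\eps_0,\eps_0)\times\T^2\to\R^2$ with
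$$
\Phi(0,\cdot)=(D_uf,\,D_vf)
$$
such that, for $0<|\eps|<\eps_0$, the surface $M_\eps$ is an embedded hyperbolic torus whose quadratic points are exactly the zeros of $\Phi(\eps,\cdot)$.
\end{theorem}

\begin{proof}
Since $\T^2$ is compact, ``small $\eps$'' below is uniform in $m=(u_0,v_0)$. For small $\eps$, the torus $M_\eps$ is embedded because $M_0=\cH$ is. Let $\ell$ be a linear form of unit norm defining the tangent plane to $M_\eps$ at $m$. With $s=u-u_0$ and $t=v-v_0$, write
$$
\ell(\tX)=\alpha s^2+\beta st+\gamma t^2+O(3).
$$
At $\eps=0$ we have $\alpha=\gamma=0$ and $\beta\neq0$, since $X_{uu}=X_{vv}=-X/4$ and $X,X_u,X_v,X_{uv}$ form a basis. Hence $\beta^2-4\alpha\gamma$ and $\beta^2+2\alpha\gamma$ are positive for small $\eps$. The first inequality says that $M_\eps$ is hyperbolic. The second says that $\ell(\tX)^2$, which is $O(4)$, has a non-zero coefficient of $s^2t^2$.

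Denote by $Jg\in\R^9$ the collection of derivatives in \eqref{Nine}. Choose a space $N$ of quadratic forms that $P\mapsto P(X)$ maps isomorphically onto $\cF$. The linear map
$$
N\to\R^9,\qquad P\mapsto J\bigl(P(\tX)\bigr),
$$
is invertible for $\eps=0$, by the proof of Lemma~\ref{Interp}, and hence for small $\eps$. So there is a unique $P\in N$, smooth in $(\eps,m)$, for which $g=f-P(\tX)$ satisfies $Jg=0$. Put
$$
\Phi(\eps,m)=\bigl(g_{uuu}(m),\,g_{vvv}(m)\bigr),\qquad R=Q-\tfrac\eps4P .
$$
Formula \eqref{Rest} gives the required value of $\Phi(0,\cdot)$. For small $\eps$ the form $R$ is non-degenerate, and $R(\tX)=\eps g/4$ by Fact~\ref{Two}(i). Thus, for $\eps\ne0$, the equation $\Phi(\eps,m)=0$ is equivalent to $R(\tX)=O(4)$. In particular, it implies that $m$ is quadratic.

Conversely, let $S(\tX)=O(4)$ for a quadratic form $S$ with non-zero differential at $\tX(m)$. Choose $c\in\R$ so that $(S-c\ell^2)(\tX)$ has no term $s^2t^2$. This function is still $O(4)$, so $J$ annihilates it. On the 10-dimensional space of all quadratic forms, the map $P\mapsto J(P(\tX))$ has rank 9, so its kernel is spanned by $R$. Therefore $S-c\ell^2=\lambda R$. Here $\lambda\neq0$, because the differential of $\ell^2$ vanishes at $\tX(m)$. Hence $R(\tX)=O(4)$, and $\Phi(\eps,m)=0$.
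\end{proof}

We recover the counting statement \cite[Corollary~3.3]{OT}.

\begin{corollary}\label{Count}
If the Jacobian of $(D_uf,D_vf)$ is non-zero at every solution of \eqref{Syst}, then, for small $\eps\ne0$, the number of quadratic points of $M_\eps$ equals the number of solutions.
\end{corollary}

\begin{proof}
The solutions are isolated, hence finite in number. By the implicit function theorem, $\Phi(\eps,\cdot)$ has exactly one zero in a small neighbourhood of each. By compactness, it has none elsewhere.
\end{proof}

\begin{example}\label{None}
Let $f=\sin\theta+\sin2\theta$, where $\theta=2u+v$. Then
$$
D_uf=-6\cos\theta-60\cos2\theta,\qquad D_vf=-6\cos2\theta .
$$
A solution of \eqref{Syst} would satisfy $\cos\theta=\cos2\theta=0$, which contradicts $\cos2\theta=2\cos^2\theta-1$. By Theorem~\ref{Exact} and Corollary~\ref{Count}, for small $\eps\ne0$, \textit{the surface $M_\eps$ is an embedded hyperbolic torus in $\RP^3$ with no quadratic points.}
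\end{example}

\begin{remark}
The example contradicts both conjectures of \cite{OT}, the one on closed hyperbolic surfaces and the one on system \eqref{Syst}. A genericity assumption does not help. Quadratic points are the zeros of the cubic form of the surface \cite[Section~2]{CG}, which depends continuously on the 3-jet, so their absence is an open condition. On the other hand, our $f$ has bidegree $(4,2)$. It does not settle the case of bidegree at most $(2,2)$, which corresponds to perturbations by quartics.
\end{remark}

\end{document}
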